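\documentclass[a4paper,12pt,reqno]{amsproc}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{oprobs}{Open Problems}

\newcommand{\F}{\mathbb{F}}
\newcommand{\smax}{\mathrm{A}}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\AG}{AG}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}

\title[$(6,M,4;3)$ Subspace Codes over Prime Fields]{An Upper Bound for
Subspace Codes\\of Length $6$, Constant Dimension $3$\\and Minimum Subspace
Distance $4$\\over Large Prime Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for an absolute constant $c>0$ and every sufficiently large
prime $q$, a set of planes in $\PG(5,q)$, no two of which share a line, has
at most $q^6+(2-c)q^3$ elements. The best previous upper bound for every
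$q\geq3$ was $(q^3+1)^2$. As a first step we determine the holes of all
partial line spreads of maximum size in $\PG(4,q)$, $q$ prime.
\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be a prime power and $V=\F_q^6$. A set of $M$ planes of
$\PG(V)=\PG(5,q)$ in which no two planes share a line is a constant-dimension
subspace code of minimum subspace distance at least $4$. The largest possible
$M$ is denoted by $\smax_q(6,4;3)$. Honold, Kiermaier and Kurz \cite{hkk}
showed that
\begin{equation}\label{eq:known}
  q^6+2q^2+2q+1\leq\smax_q(6,4;3)\leq(q^3+1)^2 .
\end{equation}
The upper bound combines the Johnson bound with Beutelspacher's theorem on
partial spreads \cite{beu}. The main theorem of \cite{hkk} lowers it from $81$
to the exact value $77$ for $q=2$, by an exhaustive computation, and the
fourth open problem there asks to narrow the gap for $q>2$. The lower bound
was also obtained by Cossidente and Pavese \cite{cp}. To our knowledge neither
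side of \eqref{eq:known} has been improved for any $q\geq3$; see \cite{kurz}
for a survey of the area.

Our main result removes a constant fraction of the gap for all large primes.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that
\[
  \smax_q(6,4;3)\leq q^6+(2-c)q^3
\]
for all sufficiently large primes $q$.
\end{theorem}

In a code close to the upper bound in \eqref{eq:known}, the codewords through
almost any point form a partial line spread of size $q^3+1$ in $\PG(4,q)$.
The holes (uncovered points) of such a partial spread are described by

\begin{theorem}\label{thm:holes}
Let $q$ be a prime, and let $S$ be a set of $q^2$ points of $\PG(4,q)$ meeting
every hyperplane in a multiple of $q$ points. Then there is a point $z\notin S$
such that $S\cup\{z\}$ is a union of $q$ lines through $z$.
\end{theorem}

For sets contained in a hyperplane this is the strong cylinder conjecture of
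Ball \cite{ball}. It was proved in recent preprints by Sziklai \cite{sziklai}
and by Deng, Li and Zhang \cite{dlz}, and both of our theorems rely on that
result. Our contribution to Theorem~\ref{thm:holes} is the case in which $S$
spans $\PG(4,q)$. It is an instance of a conjecture of Kurz and Mattheus
\cite{km}, who treated small fields and showed that the statement fails for
$q=8$.

Theorem~\ref{thm:holes} is proved in Section~\ref{sec:holes}. It attaches a
line to almost every point of $\PG(5,q)$. Section~\ref{sec:lin} shows that
such a family of lines is either partly linear or degenerate, and
Section~\ref{sec:main} excludes both possibilities. We do not determine
$\smax_q(6,4;3)$, and we obtain no numerical value for $c$ or for the
threshold on $q$.

\section{Preparations}

\subsection{Free Lines}
Put $\theta_i=q^i+\dots+q+1$. Let $\mathcal{C}$ be a code as above, of size
$M=(q^3+1)^2-D$. For a point $P$ and a hyperplane $H\ni P$, let $r(P)$, $r(H)$
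and $r(P,H)$ be the numbers of codewords incident with $P$, with $H$, and with
both. Set
\[
  \delta(P)=q^3+1-r(P),\quad\delta(H)=q^3+1-r(H),\quad e(P,H)=q-r(P,H).
\]
By \cite{beu} we have $\delta\geq0$. Points and hyperplanes with $\delta=0$
are called \emph{full}. A line is \emph{free} if it lies in no codeword, and
$u(T)$ is the number of free lines in a subspace $T$. The dual code
$\mathcal{C}^\perp$ has the same parameters, so every statement about
$\mathcal{C}$ can be dualized.

\begin{lemma}\label{lma:count}
\begin{enumerate}[(i)]
\item $\sum_P\delta(P)=\theta_2D$, and $\delta(P)\leq D$ for all $P$.
\item There are $q^2+(q+1)\delta(P)$ free lines through $P$. Of these,
  $\delta(P)+q\bigl(1+e(P,H)\bigr)$ lie in $H$.
\item $\sum_{P\in H}e(P,H)^2=q^3-q+1+(q^2+q-2)\delta(H)+\delta(H)^2$.
\item $u(H)=q^4+q^2+D+(q^2+q)\delta(H)$.
\item $u(\Sigma)\leq2q^2+q^{-1}\sum_{P\in\Sigma}\delta(P)$ for every solid
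  $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The identity restates $\sum_Pr(P)=\theta_2M$. From
$\sum_{P\in H}r(P)=(q+1)M+q^2r(H)$ we get
$(q+1)D+q^2\delta(H)=\sum_{P\in H}\delta(P)\leq\theta_2D$. Hence
$\delta(H)\leq D$, and dually $\delta(P)\leq D$.

(ii) The two numbers are $\theta_4-(q+1)r(P)$ and $\theta_3-r(P)-q\,r(P,H)$.

(iii) Two codewords in $H$ meet in exactly one point. Thus
$\sum_Pr(P,H)=\theta_2r(H)$ and $\sum_P\binom{r(P,H)}2=\binom{r(H)}2$, and we
expand.

(iv) We have $u(H)=(q^2+1)\theta_4-M-(q^2+q)r(H)$.

(v) If $\Sigma$ contains $a\in\{0,1\}$ codewords, then
\[
  \sum_{P\in\Sigma}r(P)=M+q\bigl((q^2+1)\theta_2-u(\Sigma)\bigr)-q^3a .
\]
This gives $q\,u(\Sigma)=(2-a)q^3-D+\sum_{P\in\Sigma}\delta(P)$.
\end{proof}

\subsection{Known Results}
From now on $q$ is a prime. We use the following facts.
\begin{enumerate}[(A)]
\item A set of $q^2$ points of $\AG(3,q)$ meeting every plane in a multiple of
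  $q$ points is a union of $q$ parallel lines \cite{sziklai,dlz}.
\item A set of fewer than $3(q+1)/2$ points meeting all lines of $\PG(2,q)$
  contains a line \cite{blokhuis}.
\item There is $c_0>0$ such that, for large $q$, a set of at most $q$ points
  of $\PG(2,q)$ with at most $c_0q^2$ external lines has at least $q/2$
  collinear points. This is a weak form of the main theorem of \cite{sw}.
\item A polynomial $f$ vanishing to order at least $t$ at every point of
  $\F_q^n$ can be written as
  $\sum_{|\alpha|=t}h_\alpha\prod_i(X_i^q-X_i)^{\alpha_i}$ with
  $\deg h_\alpha\leq\deg f-qt$ \cite{bs}.
\item Multisets of $a$ points and $b$ hyperplanes of $\PG(4,q)$, with
  multiplicities at most $\mu$ and $\nu$ respectively, have at most
  $ab/q+\sqrt{q^3\mu\nu ab}$ incidences.\footnote{This is the usual eigenvalue
  bound: all singular values of the incidence matrix other than $\theta_3$
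  equal $q^{3/2}$.}
\end{enumerate}
We also use the Balog--Szemer\'edi--Gowers theorem, the Pl\"unnecke--Ruzsa
inequalities, Ruzsa's covering lemma and the Cauchy--Davenport theorem in their
standard forms \cite{tv}.

\section{The Holes of a Maximum Partial Spread}\label{sec:holes}

Let $S$ be as in Theorem~\ref{thm:holes}, and define $e(H)\geq-1$ by
$\#(S\cap H)=q(1+e(H))$. For any point $x$ and any plane $\pi$, double counting
gives
\begin{equation}\label{eq:sums}
\begin{gathered}
  \sum_He(H)=-1,\qquad\sum_{H\ni x}e(H)=q^2\,\#(S\cap\{x\})-1,\\
  \sum_{H\supset\pi}e(H)=\#(S\cap\pi)-1 .
\end{gathered}
\end{equation}
We view the points of $S$ as linear forms on the dual space, whose nonzero
vectors $h$ represent the hyperplanes $H$. Let $R(X)=\prod_{s\in S}s(X)$ be
the R\'edei polynomial of $S$, and write $X^q=(X_1^q,X_2^q,\dots)$.

\begin{lemma}\label{lma:redei}
Every first derivative of $R$ has the form $F(X,X^q)$, where $F(X,Y)$ is
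bihomogeneous of bidegree $(q-1,q-1)$. In particular, all partial derivatives
of $R$ of order $q+1$ vanish.
\end{lemma}

\begin{proof}
If $H$ meets $S$, then $R$ vanishes to order at least $q$ at $h$. Otherwise,
for each $y\in\F_q^5$, all roots of $R(h+ty)$ have multiplicity divisible by
$q$, so that $R(h+ty)$ is a polynomial in $t^q$. The homogeneous components of
$R(h+X)$ of degrees $1,\dots,q-1$ then vanish on $\F_q^5$ and hence are zero.
Thus a first derivative of $R$ vanishes to order at least $q-1$ at every point
of $\F_q^5$. Apply (D) with $t=q-1$ and take the terms of top degree $q^2-1$.
\end{proof}

\begin{lemma}\label{lma:planar}
If $e(H)=1$, then $S\cap H$ is contained in a plane.
\end{lemma}

\begin{proof}
Suppose that $S\cap H$ spans $H$. Up to a constant, $R_H=\prod_{s\in S\cap H}s$
is the lowest homogeneous component of $R(h+X)$. It is a form of degree $2q$
on the $4$-dimensional space $H^*$, and its derivatives of order $q+1$ vanish.
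Hence each of its monomials has an exponent $\geq q$. We may therefore write
$R_H(X)=\psi(X,X^q)$ with $\psi(X,Y)$ of bidegree $(q,1)$.

For $s\in S\cap H$, the form $R_H$ vanishes on the $3$-dimensional space
$s^\perp\subset H^*$. The syzygies of $X_1^q,X_2^q,X_3^q$ are generated by the
trivial ones. So there is an alternating bilinear form $\kappa_s$ on $s^\perp$
with $\psi(X,Y)=\kappa_s(X^q,Y)$ identically on $s^\perp\times s^\perp$. The
forms $\kappa_s$ and $\kappa_{s'}$ agree on $s^\perp\cap s'^\perp$.

Choose a basis $s_1,\dots,s_4\in S\cap H$. Comparing coefficients in the dual
basis, we find an alternating form $\kappa$ on $H^*$ extending all four
$\kappa_{s_i}$. For any further $s$, the form $\kappa-\kappa_s$ on $s^\perp$
vanishes on the four $2$-dimensional spaces $s^\perp\cap s_i^\perp$. If it were
nonzero, all of them would contain its radical, which is impossible. Thus
$\kappa$ extends every $\kappa_s$.

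After subtracting $\kappa(X^q,Y)$ from $\psi$, we have $\psi(X,Y)=g_s(X)s(Y)$
for $X\in s^\perp$, where $\deg g_s=q$. The form $g_s$ vanishes identically on
$s^\perp\cap s'^\perp$ for all $s'\neq s$ in $S\cap H$. By \eqref{eq:sums},
every plane of $H$ through $s$ contains a second point of $S$, so there are at
least $q+1$ distinct lines $ss'$. Hence $g_s=0$. Now $\psi$ is divisible by
$2q$ distinct linear forms in $X$, so $\psi=0$ and $R_H=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lma:lines}
For $s\in S$, the multiset $\mathcal{M}$ in $\PG(3,q)$ obtained by projecting
$S\setminus\{s\}$ from $s$ is a sum of $q-1$ lines.
\end{lemma}

\begin{proof}
We identify hyperplanes $H\ni s$ with planes of $\PG(3,q)$. Restricting a first
derivative of $R$ to $s^\perp$ gives $\prod_{m\in\mathcal{M}}m(X)=F(X,X^q)$
with $F$ of bidegree $(q-1,q-1)$. The operator $\sum X_i^q\partial_i$ multiplies
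this product by $\sum_mm(X)^{q-1}$, which vanishes on $\F_q^4$ and hence is
zero. The substitution $Y=X^q$ is injective on polynomials of $X$-degree less
than $q$. Therefore $\sum Y_i\,\partial F/\partial X_i=0$, that is,
$F(X+tY,Y)=F(X,Y)$.

An irreducible factor $G$ of $F$ has the same invariance. Let $(d,d')$ be its
bidegree. Since $G(X,Y)=G(X-Y,Y)$ vanishes to order at least $d$ at $Y=X$, we
have $d\leq d'$, and summing over all factors shows $d=d'$. Over the field
$\F_q(X)$, the equation $G=0$ thus defines a cone with vertex $X$ over a plane
curve $C_G$ of degree $d$. This curve is irreducible over $\F_q(X)$, and it is
geometrically reduced because $d<q$. Distinct $H$ yield distinct points in its
plane. Let $\mu_G(H)$ be the multiplicity of $C_G$ at the point given by $H$.

The linear factors of $G(X,X^q)$ form a submultiset $\mathcal{M}_G$ of
$\mathcal{M}$ of size $d(q+1)$. The lowest term of
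$G(h+Z,h+Z^q)=G(Z-Z^q,h+Z^q)$ has degree $d+q\mu_G(H)$, again by injectivity of
the substitution. Hence $\#(\mathcal{M}_G\cap H)=d+q\mu_G(H)$. It follows that
$e(H)=\sum_G\mu_G(H)$, with factors counted according to multiplicity. By
double counting,
\[
  \sum_H\mu_G(H)=d(q+1),\qquad
  \sum_{H\supset\lambda}\mu_G(H)=\#(\mathcal{M}_G\cap\lambda)
  \quad\text{for each line }\lambda .
\]

We claim that some line $\lambda$ contains more than $d$ points of
$\mathcal{M}_G$. As $C_G$ is reduced, $\sum_H\mu_G(\mu_G-1)\leq d(d-1)$. If $G$
is a simple factor of $F$, then B\'ezout's theorem gives
\[
  \sum_H\mu_G(H)\bigl(e(H)-1\bigr)\leq d(d-1)+d(q-1-d)<d(q+1).
\]
So some $H$ has $e(H)=\mu_G(H)=1$, and the claim follows from
Lemma~\ref{lma:planar}. If $G$ is a repeated factor, then $d\leq(q-1)/2$, and
there is still some $H$ with $\mu_G(H)=1$. The $d+q$ points of $\mathcal{M}_G$
in $H$ meet all lines of $H$, and the claim follows from (B).

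All $q+1$ planes through $\lambda$ now have $\mu_G\geq1$. So $C_G$ contains
$q+1>d$ collinear points and equals their line. Thus $G$ is a multiple of
$\det(X,Y,h_1,h_2)$, where $\lambda=H_1\cap H_2$, and $\mathcal{M}_G=\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:holes}]
For $s\in S$ and a plane $\pi\ni s$, let the \emph{weight} of $\pi$ be the
multiplicity of $\pi/s$ among the lines in Lemma~\ref{lma:lines}. For $H\ni s$,
the total weight of the planes between $s$ and $H$ is $e(H)$. There are only
$q-1$ lines, so the weight of $\pi$ equals $\min_{H\supset\pi}e(H)$ and does not
depend on $s\in S\cap\pi$.

Let $\pi$ have weight $a\geq1$ and choose $H\supset\pi$ with $e(H)=a$. Then
$\#(S\cap\pi)>a(q+1)$, so $H\setminus\pi$ contains fewer than $q$ points of $S$.
Any such point would lie in a plane $\pi'\subset H$ of positive weight. Having
more than $q$ points of $S$, the plane $\pi'$ would share one of them with
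$\pi$, forcing $e(H)>a$. Hence $S\cap H\subset\pi$.

Every line in Lemma~\ref{lma:lines} meets $H/s$ and therefore meets $\pi/s$. So
these lines meet pairwise. If they are coplanar, then $S$ lies in a hyperplane.
By \eqref{eq:sums} some other hyperplane misses $S$, and (A) applies.

If they are concurrent, then $S$ has $q$ collinear points. The remaining point
$z$ of their line is not in $S$, since some hyperplane misses $S$. All
$H\not\ni z$ have $e(H)\geq0$, and these values have sum $0$ by
\eqref{eq:sums}, so they vanish. The second identity in \eqref{eq:sums} now
shows that membership of $x\neq z$ in $S$ depends only on the line $xz$.
\end{proof}

\section{A Linearization Lemma}\label{sec:lin}

In this section and the next, $q$ runs through an infinite sequence of primes,
and we pass to subsequences without mention. In particular, to say that a
configuration does not exist means that it exists on no subsequence. We write
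$f\gg g$ if $f\geq\epsilon g$ for a constant $\epsilon>0$, and ``almost all''
means all but a fraction $o(1)$. Three simple principles will be used often.
\begin{itemize}
\item A graph with $O(n)$ vertices and $\gg nd$ edges can be \emph{pruned} to a
  subgraph with $\gg nd$ edges and minimum degree $\gg d$.
\item A family of vectors in a space of bounded dimension has a subfamily of
  positive proportion which is \emph{robust}: each proper subspace of its span
  contains a fraction $o(1)$ of its members. It suffices to minimize the
  dimension of the span.
\item A nonzero polynomial of bounded degree vanishes on a fraction $O(1/q)$ of
  all arguments.
\end{itemize}

\begin{lemma}\label{lma:lin}
Let $\dim U=\dim V=6$, and let $\Gamma$ be a bipartite graph with $\gg q^8$
edges between points $x$ of $\PG(V)$ and hyperplanes $y$ of $\PG(U)$. Suppose
that the neighbours of each $x$ contain a given line $\alpha(x)$, and that the
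neighbours of each $y$ lie in a solid. Then one of the following holds.
\begin{enumerate}[(i)]
\item There are linear maps $J_1,J_2\colon V\to U$ with
  $\alpha(\langle v\rangle)=\langle J_1v,J_2v\rangle$ for $\gg q^5$ points
  $\langle v\rangle$, and three of these lines span $U$. If $U=V$ and
  $x\in\alpha(x)$ for all $x$, we can take $J_1=\mathrm{id}$.
\item Some hyperplane contains $\alpha(x)$ for $\gg q^5$ points $x$.
\item There is a subgraph with $\gg q^8$ edges in which, for each $y$, the lines
  $\alpha(x)$ of its neighbours are concurrent or coplanar.
\end{enumerate}
\end{lemma}

Note that in (i) every nontrivial combination of $J_1$ and $J_2$, even over
$\overline{\F}_q$, has rank at least $3$.

\begin{proof}
Prune $\Gamma$ to minimum degree $\gg q^3$, and assume that (ii) and (iii) fail.

\emph{Step 1: there are $\gg q^8$ lines $L$ of $\PG(V)$, each with a set $I(L)$
of $\gg q$ points whose lines $\alpha(x)$ lie in a solid.}

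Suppose that $\alpha(x)$ meets $\alpha(x')$ for almost all paths $xyx'$. A line
meeting two distinct intersecting lines passes through their common point or
lies in their plane. So for almost all $y$, a positive proportion of the lines
at $y$ are concurrent or coplanar, which is (iii). Hence there are $\gg q^{11}$
paths $xyx'$ with $\alpha(x)$ and $\alpha(x')$ skew.

By Chebyshev's inequality, almost all lines in the solid of $y$ contain $\gg q$
neighbours of $y$. So our paths extend to $\gg q^{12}$ quadruples $(y,x,x',x'')$,
where $x''$ is a further neighbour of $y$ on the line $xx'$. There are
$O(q^{11})$ collinear triples, and each occurs at most $q+1$ times. Thus
$\gg q^{11}$ triples occur at least twice, and these satisfy
$\alpha(x'')\subset\alpha(x)+\alpha(x')$. This proves Step~1.

Choose a set $X$ of $\gg q^5$ points, each lying in $\gg q^4$ of the sets
$I(L)$, such that the Pl\"ucker vectors of the lines $\alpha(x)$, $x\in X$, form
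a robust family. Step~1 remains true with $I(L)\subset X$.

\emph{Step 2: almost all triples of lines $\alpha(x)$, $x\in X$, span $U$. In
particular, almost all pairs are skew.}

If not, then by robustness and multilinearity of the exterior product no triple
spans $U$. We claim that almost all the lines then meet a fixed line $N$. This
is clear if all pairs meet. Otherwise, by robustness and the failure of (ii),
almost all quadruples $\ell_1,\dots,\ell_4$ are pairwise skew, with
$\ell_1,\ell_2,\ell_3$ spanning a hyperplane and all four spanning $U$. Since no
triple spans $U$, the line $N=(\ell_1+\ell_2)\cap(\ell_3+\ell_4)$ meets all
four. It is the unique transversal of $\ell_1,\ell_2,\ell_3$, so fixing these
three proves the claim. Only $O(q^3)$ hyperplanes $y$ contain $N$. For any other
$y$, the lines at $y$ which meet $N$ pass through $N\cap y$. This gives (iii),
a contradiction.

\emph{Step 3: choice of bases.}

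There are $\gg q^9$ planes containing $\gg q^2$ of the lines $L$ from Step~1.
Among any $\gg q^2$ such lines in a plane, $\gg q^4$ pairs have
$I(L)\cap I(L')\neq\emptyset$, by Cauchy--Schwarz. Applying this three times, we
obtain in total $\gg q^{17}$ complete quadrilaterals in which every vertex
belongs to $I(L)$ for both sides $L$ through it. Represent the six vertices by
vectors
\[
  a,\quad v,\quad w,\quad v-a,\quad w-a,\quad v-w ,
\]
and write $\alpha(v)$ for $\alpha(\langle v\rangle)$. By Step~2 we may assume
that the six lines are pairwise skew and that
$\alpha(a),\alpha(v),\alpha(w)$ span $U$.

Fix a vector $a$ occurring with $\gg q^{12}$ pairs $(v,w)$, and an isomorphism
$\phi_0\colon\F_q^2\to\alpha(a)$. For each $v$ that occurs we have
$\alpha(a)\subset\alpha(v)\oplus\alpha(v-a)$. The first component of $\phi_0$ is
an isomorphism $\phi(v)\colon\F_q^2\to\alpha(v)$, and $\phi(w)$ is defined in
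the same way. The solids $\alpha(v)+\alpha(w)$ and $\alpha(v-a)+\alpha(w-a)$
span $U$, so they meet exactly in $\alpha(v-w)$. Hence
\begin{equation}\label{eq:rel}
  \im\bigl(\phi(v)-\phi(w)\bigr)\subset\alpha(v-w).
\end{equation}
If $x\in\alpha(x)$ for all $x$, we choose $\phi_0(1,0)=a$ and get
$\phi(v)(1,0)=v$. It remains to show that $\phi$ agrees with a linear map on
$\gg q^6$ vectors.

\emph{Step 4: additive structure.}

Call $v,w$ \emph{related} if $\phi$ is defined on both,
$\langle v-w\rangle\in X$, and \eqref{eq:rel} holds. Together with equality,
this is an equivalence relation on each affine line. Call a class \emph{large}
if it has at least $\epsilon q$ elements. There are $O(1)$ large classes on each
line and $O(q^{10})$ in total. For a small fixed $\epsilon$ there is a set
$\Omega$ of $\gg q^6$ vectors, each lying in $\gg q^5$ large classes.

Thus there are $\gg q^{16}$ triples $(v,x,x')$ such that $v\in\Omega$ lies in
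large classes of directions $x$ and $x'$, with $\alpha(x),\alpha(x')$ skew. For
each of the $O(q^{14})$ choices of $x$, $x'$ and a coset of $x+x'$, regard these
$v$ as the edges of a bipartite graph on $O(q)$ classes. Counting $4$-cycles by
Cauchy--Schwarz gives $\gg q^{18}$ parallelograms $v_1v_2v_3v_4$ in $\Omega$.
For each of them the map $\phi(v_1)-\phi(v_2)+\phi(v_3)-\phi(v_4)$ has its image
in $\alpha(x)\cap\alpha(x')=0$. By the Balog--Szemer\'edi--Gowers theorem there
is $\Omega'\subset\Omega$ of size $\gg q^6$ such that
\[
  K=\{(v,\phi(v));v\in\Omega'\}\subset V\times\Hom(\F_q^2,U)
\]
satisfies $\#(K+K)=O(q^6)$.

\emph{Step 5: scalars.}

Cauchy--Schwarz over the large classes gives $\gg q^{12}$ related pairs $(v,w)$
in $\Omega'$, and we may assume that $\alpha(w)$ and $\alpha(v-w)$ are skew. A
second application gives $\gg q^{13}$ triples $(v,w,\lambda)$ for which both
$(v,w)$ and $(\lambda v,\lambda w)$ are such pairs. Write
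$\phi(\lambda v)=\phi(v)B$ and $\phi(\lambda w)=\phi(w)B'$ with invertible
$2\times2$ matrices $B,B'$. By \eqref{eq:rel}, the image of $\phi(w)(B-B')$ lies
in $\alpha(w)\cap\alpha(v-w)=0$, so $B=B'$. Let $\rho=(\lambda,B)$ act by
$(v,\phi)\rho=(\lambda v,\phi B)$. Fixing $w$, we find for $\gg q$ scalars
$\lambda$ a matrix $B$ with
\begin{equation}\label{eq:dilate}
  \#(K\cap K\rho)\gg q^6,\qquad\rho=(\lambda,B).
\end{equation}

Call an arbitrary pair $\rho$ \emph{tame} if $K\rho$ is covered by $O(1)$
translates of $K-K$.\footnote{This device comes from sum-product theory; cf.\
\cite{bkt}.} By Ruzsa's covering lemma and the Pl\"unnecke--Ruzsa inequalities,
the pairs in \eqref{eq:dilate} are tame, and so are sums and differences of
boundedly many tame pairs. If $(0,B)$ is tame, then $K+K(0,B)$ has size
$O(q^6)$, so $\phi(v)B$ takes $O(1)$ values on $\Omega'$. Two vectors with skew
lines then give the same value, whence $B=0$.

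By Cauchy--Davenport, every $\lambda\in\F_q$ occurs in a tame pair
$(\lambda,B_\lambda)$, with uniform constants. Since $(1,I)$ is tame, we get
$B_0=0$ and $B_{\lambda+1}=B_\lambda+I$. As $q$ is prime, it follows that
$B=\lambda I$ in \eqref{eq:dilate}. Thus $\gg q^6$ elements of $K$ have $\gg q$
scalar multiples in $K$. By Cauchy--Davenport again, their linear span lies in a
sum of $O(1)$ copies of $K$, so it has dimension at most $6$. It projects onto
$V$ and is therefore the graph of a linear map. Together with Step~2 this
proves~(i).
\end{proof}

\section{The Upper Bound}\label{sec:main}

Suppose that Theorem~\ref{thm:main} is false. Then there is a sequence of primes
$q$ and codes with $D=o(q^3)$, which we fix.

\begin{lemma}\label{lma:small}
\begin{enumerate}[(i)]
\item Almost all points and hyperplanes are full. There are $O(q^6)$ free lines,
  and any $n$ points have at most $q^2n+o(q^6)$ incidences with them.
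\item $u(H)=o(q^5)$ and $u(\Sigma)=o(q^4)$, uniformly for all hyperplanes $H$
  and solids $\Sigma$.
\item The sum of $\sum_{P\in H}e(P,H)^2$ over any $o(q^5)$ hyperplanes $H$ is
  $o(q^8)$.
\item Let $\mathcal{S}$ be a set of solids with $u(\Sigma)\gg q^3$. Let $Z$ be a
  set of points such that each $\Sigma\in\mathcal{S}$ contains $O(q)$ points of
  $Z$, and each point outside $Z$ lies in $O(q^2)$ members of $\mathcal{S}$.
  Then $\sum_{\Sigma\in\mathcal{S}}u(\Sigma)=o(q^6)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i)--(iii) follow directly from Lemma~\ref{lma:count} and its dual. In
(iv), the points of $Z$ contribute $O(D)=o(q^3)$ to the bound in
Lemma~\ref{lma:count}(v). Hence
$u(\Sigma)\leq2q^{-1}\sum_{P\in\Sigma\setminus Z}\delta(P)$, and the sum over
$\mathcal{S}$ is $O(q\theta_2D)=o(q^6)$.
\end{proof}

Part (iv) applies in particular to solids through a fixed line $Z$.

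Let $P$ be a full point. By Lemma~\ref{lma:count}(ii), Theorem~\ref{thm:holes}
applies in $\PG(V/P)$. So there are a line $\ell_P\ni P$ and $q$ planes through
$\ell_P$ such that the free lines through $P$ are exactly the lines through $P$
in these planes, other than $\ell_P$. We fix one such $\ell_P$. Then $e(P,H)=0$
unless $\ell_P\subset H$, in which case $1+e(P,H)$ is the number of these planes
in $H$. Dually, a full hyperplane $H$ contains a solid $\Sigma_H$ with $q$
distinguished planes. Here $e(P,H)=0$ unless $P\in\Sigma_H$, in which case
$1+e(P,H)$ is the number of these planes through $P$.

We now exclude three configurations.

\subsection{Many Free Lines through a Point in a Solid}

\begin{lemma}\label{lma:flat}
There do not exist $\gg q^5$ full points $P$, each with a solid $T_P$ containing
$\gg q^2$ free lines through $P$.
\end{lemma}

\begin{proof}
Suppose they exist, and call the flags $(P,H)$ with $H\supset T_P$ \emph{heavy}.
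They have $e(P,H)\gg q$. Hence a full hyperplane is in $O(q)$ heavy flags, and
by Lemma~\ref{lma:small}(iii),
\begin{equation}\label{eq:heavy}
  \text{any $o(q^5)$ hyperplanes are in $o(q^6)$ heavy flags.}
\end{equation}
Join $P$ to $Q$ if the line $PQ$ is free and lies in $T_P\cap T_Q$. As there are
$O(q^6)$ free lines, Cauchy--Schwarz gives $\gg q^8$ edges. Apply
Lemma~\ref{lma:lin} with $U=V^*$, $x=P$, $y=Q$ and $\alpha(P)=T_P^\perp$.
Case~(ii) contradicts \eqref{eq:heavy}.

\emph{Case (i).} Since $P\in T_P$, the bilinear forms $J_1,J_2$ are alternating.
If all members of their pencil were singular, their images would contain only
$O(q^4)$ points of $\PG(V^*)$, contrary to \eqref{eq:heavy}. So we may assume
that $J_1$ is invertible, and then $J(t)=J_1+tJ_2$ is singular for at most three
values of $t$. By \eqref{eq:heavy} there are $\gg q^5$ full hyperplanes
$H=\ker\xi$ such that $(\langle J(t)^{-1}\xi\rangle,H)$ is heavy for $\gg q$
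values of $t$.

The Pfaffian formula for the inverse gives
\[
  \operatorname{Pf}(J(t))\,J(t)^{-1}\xi=a_0(\xi)+ta_1(\xi)+t^2a_2(\xi)
\]
with linear maps $a_i$. If the $a_i(\xi)$ were independent, our points would lie
on a nondegenerate conic. They would have $O(q)$ incidences with the $q$
distinguished planes of $H$, whereas heaviness requires $\gg q^2$. Hence
$a_0\wedge a_1\wedge a_2$ vanishes identically.

Put $J=J_1^{-1}J_2$. Expanding $(1+tJ)^{-1}v$ in powers of $t$, we see that
$v,Jv,J^2v$ are always dependent. So $(J-\lambda)(J-\mu)=0$ for some
$\lambda,\mu\in\overline{\F}_q$. One of the forms $J_2-\lambda J_1$,
$J_2-\mu J_1$ then has rank at most $3$, and hence at most $2$, being
alternating. This is excluded in case~(i).

\emph{Case (iii).} We may assume that the same alternative holds at every $Q$
and that the subgraph is pruned. Suppose first that the lines are coplanar. The
heavy flags at the $\gg q^3$ neighbours of $Q$ then involve $O(q^2)$
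hyperplanes, so only $O(q^3)$ of these flags have a full hyperplane. It follows
that $\gg q^5$ points are each in at least $q/2$ heavy flags whose hyperplane is
not full. This contradicts \eqref{eq:heavy}.

If the lines are concurrent, then each $Q$ has a hyperplane $A_Q$ containing
$T_P$ for all its neighbours $P$. These neighbours span $T_Q$, so
$T_Q\subset A_Q$. By Lemma~\ref{lma:small}(ii), each solid equals $T_P$ for
$o(q^3)$ points $P$, and each hyperplane $A$ equals $A_Q$ for $m_A=o(q^4)$
points $Q$. By Cauchy--Schwarz there are $\gg q^{10}$ four-cycles $PQP'Q'$
contained in a free line, and only $o(q^{10})$ of them have $T_P=T_{P'}$. The
others yield $\gg q^8$ pairs $(Q,Q')$ with $A_Q=A_{Q'}$ and $Q'\in T_Q$. But
(E), applied inside each $A$, bounds the number of such pairs by
$\sum_A\bigl(m_A^2/q+o(q^3)m_A\bigr)=o(q^8)$.
\end{proof}

\subsection{Linear Families}

\begin{lemma}\label{lma:J}
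There is no linear map $J\colon V\to V$ such that all $J-\lambda$,
$\lambda\in\F_q$, have rank at least $3$ and $\ell_P=\langle v,Jv\rangle$ for
$\gg q^5$ full points $P=\langle v\rangle$.
\end{lemma}

\begin{proof}
Suppose there is. After adding a scalar, $J$ is invertible. Put
$\Lambda=\F_q[J]$ and $m=3\dim\Lambda$. The group $G=\SL_2(\Lambda)$ has order
$(1+o(1))q^m$ and acts on $V^2$. For a subgroup $G'$, let $\Pi_{G'}$ be the
orthogonal projection onto the $G'$-invariant real functions on $V^2$. Let $f$
be the indicator function of the ordered bases of free lines. It is
$\SL_2(\F_q)$-invariant, and $\|f\|^2=O(q^{10})$. We first show that
\begin{equation}\label{eq:orbit}
  \langle f,\Pi_Gf\rangle\gg q^{10}.
\end{equation}

At the given points $\langle v\rangle$ we have $f(v,w+sJv)=f(v,w)$ for all
$s\in\F_q$. The group of these substitutions is conjugate under $\SL_2(\F_q)$ to
each of the groups $G_t=\{g(s,t);s\in\F_q\}$, $t\in\F_q$, where
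\[
  g(s,t)=1+sJn_t,\qquad n_t=\begin{pmatrix}t&-t^2\\1&-t\end{pmatrix}.
\]
So the positive semidefinite operator $\Theta=q^{-1}\sum_t\Pi_{G_t}$ satisfies
$\langle f,\Theta f\rangle\gg q^{10}$. By Jensen's inequality,
$\langle f,\Theta^kf\rangle\gg q^{10}$ for every fixed $k$.

We now use a standard generation argument. The elements $Jn_t$ generate the Lie
algebra $\mathfrak{sl}_2(\Lambda)$ over $\F_q$. A subspace invariant under
conjugation by all $g(s,t)$ is invariant under all $\operatorname{ad}(Jn_t)$.
Hence $\mathfrak{sl}_2(\Lambda)$ has a basis $h_iJn_{t_i}h_i^{-1}$,
$1\leq i\leq m$, where each $h_i$ is a product of at most $m$ elements $g(s,t)$.
The product $\prod_ih_ig(s_i,t_i)h_i^{-1}$ has a differential of rank $m$ at
$s_1=\dots=s_m=0$. Thus for some bounded $k$, the Jacobian of the map
\[
  \F_q^{2k}\to G,\qquad(s_1,t_1,\dots,s_k,t_k)\mapsto g(s_1,t_1)\cdots g(s_k,t_k)
\]
has a nonzero $m\times m$ minor. This minor vanishes on a fraction $O(1/q)$ of
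the arguments. By B\'ezout's theorem, each $g\in G$ is the image of
$O(q^{2k-m})$ of the remaining arguments. Since $\langle f,gf\rangle\geq0$, we
get $\langle f,\Theta^kf\rangle\leq O(1)\langle f,\Pi_Gf\rangle+O(q^9)$, which
proves \eqref{eq:orbit}.

Suppose $\dim\Lambda\geq3$. Inequality \eqref{eq:orbit} holds all the more for
any subgroup of $G$. So for $\gg q^{10}$ bases $(v,w)$ of free lines, the line
$\langle v,w+sJv+s'J^2v\rangle$ is free for $\gg q^2$ pairs $(s,s')$. By
Lemma~\ref{lma:small}(i), for almost all of these bases $\langle v\rangle$ is
full and $v,Jv,J^2v,w$ are independent. This contradicts Lemma~\ref{lma:flat}.

Hence $\dim\Lambda=2$. Let $Z$ be the set of the $O(q^2)$ points spanned by
eigenvectors of $J$. For a line $L=\langle v,w\rangle$, the space $\Sigma=L+JL$
is a solid unless $L$ meets $Z$ or is one of the $O(q^4)$ lines $\Lambda v$.
These exceptions account for $o(q^6)$ free lines. Otherwise $(v,w)$ is a
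$\Lambda$-basis of $\Sigma$. Its $G$-orbit has $\gg q^6$ elements, of which at
most $\#\SL_2(\F_q)$ span any given line. By \eqref{eq:orbit}, therefore,
$\gg q^6$ free lines lie in such solids $\Sigma\cong\Lambda^2$ with
$u(\Sigma)\gg q^3$.

Each of these solids meets $Z$ in at most two lines. If it contains
$\langle v\rangle\notin Z$, then it equals $\Lambda v+\Lambda w$ for almost all
its points $\langle w\rangle$. So $\langle v\rangle$ lies in $O(q^2)$ of the
solids. This contradicts Lemma~\ref{lma:small}(iv).
\end{proof}

\subsection{Families with Centres and Axes}

\begin{lemma}\label{lma:axes}
There do not exist $\gg q$ distinct points $C_i$ and distinct hyperplanes $A_i$
such that, for each $i$, there are $\gg q^4$ full points $P\in A_i$ with
$C_i\in\ell_P$ and $\gg q^4$ full hyperplanes $H\ni C_i$ with
$\Sigma_H\subset A_i$.
\end{lemma}

\begin{proof}
Suppose they exist. Let $\mathcal{U}_i$ be the set of free lines
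$L\not\subset A_i$ such that $P=L\cap A_i$ is full, $P\neq C_i$ and
$C_i\in\ell_P$. By Lemma~\ref{lma:small}(ii), $\#\mathcal{U}_i\gg q^6$. The
\emph{$i$-pencil} of $L$ consists of the lines through $P$ in the plane $L+C_i$
which neither contain $C_i$ nor lie in $A_i$. The $i$-pencils have at least
$q-1$ elements and partition $\mathcal{U}_i$.

Call an $m$-tuple of distinct indices \emph{linked} if its sets $\mathcal{U}_i$
share $\gg q^6$ lines. Since there are $O(q^6)$ free lines, H\"older's inequality
shows that, for fixed $m$, a positive proportion of the $m$-tuples from any
$\gg q$ indices are linked. For a linked tuple we may discard any $o(q^6)$ common
lines and then repeatedly delete sparsely occupied pencils. This leaves a set
$\mathcal{W}$ of $\gg q^6$ lines such that, for each index $i$ of the tuple,
every $i$-pencil meeting $\mathcal{W}$ contains $\gg q$ lines of $\mathcal{W}$.
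By Lemma~\ref{lma:small}(i), the discarded lines may include all those meeting
$O(1)$ given solids.

We claim that $C_i\in A_j$ for a linked pair $(i,j)$. Suppose not, and let the
lines of $\mathcal{W}$ avoid the line $C_iC_j$ and the solid $A_i\cap A_j$. Fix
$L\in\mathcal{W}$. Choose $L'\in\mathcal{W}$ in its $j$-pencil, and then
$L''\in\mathcal{W}\setminus\{L'\}$ in the $i$-pencil of $L'$. There are
$\gg q^2$ choices. The points $P=L\cap A_j$ and $P''=L''\cap A_j$ are distinct,
and together with $C_i$ they span the plane $L'+C_i$. This plane meets $L+C_j$
in $L'$. Hence $P''$ determines $L'$ and $L''$, and the $j$-pencils of the lines
$L''$ are pairwise disjoint. They supply $\gg q^3$ free lines in the solid
$L+C_i+C_j$. As this holds for all $L\in\mathcal{W}$, it contradicts
Lemma~\ref{lma:small}(iv).

Write $C_i=\langle c_i\rangle$ and $A_i=\ker\xi_i$. Restrict to $\gg q$ indices
for which both families $(c_i)$ and $(\xi_i)$ are robust, with spans $E\subset V$
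and $E'\subset V^*$. By the claim, $\xi_j(c_i)=0$ for a positive proportion of
all pairs, so $E'$ annihilates $E$. Both spaces have dimension at least $2$. Our
hypothesis is self-dual, so we may assume that $\dim E=2$ or
$\dim E=\dim E'=3$.

The $i$-pencils are now orbits of the transvections $v\mapsto v+s\xi_i(v)c_i$.
Take a linked tuple, say $(1,\dots,m)$, with $\mathcal{W}$ avoiding $E$. For
$L\in\mathcal{W}$, the image of $L$ under $v\mapsto v+\sum_is_i\xi_i(v)c_i$ is
free for $\gg q^m$ tuples $(s_i)$. Consequently
\begin{equation}\label{eq:tensor}
  u(L+E)\gg q^m\quad\text{if the tensors $\xi_i|_L\otimes c_i$ are independent.}
\end{equation}

If $\dim E=2$, take $m=3$ and let $\mathcal{W}$ avoid the solids $A_i\cap A_j$.
The $\xi_i|_L$ are then pairwise independent, as are the $c_i$, so the three
tensors are independent. This contradicts Lemma~\ref{lma:small}(iv).

If $\dim E=\dim E'=3$, take $m=5$. By robustness we can choose the tuple so that
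any three $c_i$, and any three $\xi_i$, are independent. Write $L+E=\ker\zeta$
with $\zeta\in E'$. The condition in \eqref{eq:tensor} says that the tensors
$(\xi_i\wedge\zeta)\otimes c_i$ are independent. This holds when $\zeta$ spans
$\langle\xi_1,\xi_2\rangle\cap\langle\xi_3,\xi_4\rangle$, because a relation then
splits into one among $c_1,c_2,c_5$ and one among $c_3,c_4,c_5$. So the
exceptional $\zeta$ are zeros of a nonzero quintic on $E'$. The $O(q)$
corresponding hyperplanes contain $o(q^6)$ free lines. For any other
$L\in\mathcal{W}$ we obtain $u(L+E)\gg q^5$, contrary to
Lemma~\ref{lma:small}(ii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

For a full point $P$, view its $q$ planes as a set $B_P$ of $q$ points of
$\PG(V/\ell_P)\cong\PG(3,q)$. Suppose that at most $c_0q^3/4$ planes miss $B_P$.
Then at least three quarters of all points lie on at most $c_0q^2$ of these
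planes. Projecting from such a point outside $B_P$ and using (C), we find a plane
through it with at least $q/2$ points of $B_P$. So there are three distinct
planes of this kind, and two of them share at least $q/6$ points of $B_P$. These
points are collinear. By Lemma~\ref{lma:flat}, this happens for only $o(q^5)$
points $P$.

Hence $\gg q^8$ flags have $e(P,H)=-1$. By Lemma~\ref{lma:small}(iii), those
with $P$ and $H$ both full form a graph with $\gg q^8$ edges. Each edge satisfies
$\ell_P\subset H$ and $P\in\Sigma_H$, so Lemma~\ref{lma:lin} applies with
$\alpha(P)=\ell_P$. Case~(i) is excluded by Lemma~\ref{lma:J}. Since
$P\in\ell_P$, case~(ii) is impossible, and after pruning so is the coplanar
alternative in (iii). Now apply the dual argument to the resulting subgraph. We
obtain a graph $\Gamma$ with $\gg q^8$ edges, together with points $C_H$ and
hyperplanes $A_P$, such that
\[
  C_H\in\ell_P\subset H\quad\text{and}\quad P\in\Sigma_H\subset A_P
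  \quad\text{for every edge }(P,H).
\]
Delete the $O(q^5)$ edges with $P=C_H$ or $H=A_P$.

For a point $C$, fact (E) in $\PG(V/C)$ shows that any $a$ points other than $C$
and any $b$ hyperplanes through $C$ form at most
\begin{equation}\label{eq:inc}
  ab/q+q^2\sqrt{ab}
\end{equation}
flags. Let $a_C$ be the number of full points $P\neq C$ with $C\in\ell_P$, and
$b_C$ the number of $H$ with $C_H=C$. Then $\sum a_C=O(q^6)$ and
$\sum b_C=O(q^5)$. Call $C$ \emph{popular} if $a_C\geq\epsilon q^4$. By
\eqref{eq:inc} and Cauchy--Schwarz, only $O(\epsilon q^8+q^{15/2})$ edges have
an unpopular $C_H$. Fix a small $\epsilon>0$ and delete these edges.

Let $N$ be the number of popular points and $k_P$ the number of them on
$\ell_P$. Clearly $N=O(q^2)$, and
\[
  \epsilon q^4N\leq\sum_Pk_P\leq\theta_5+\sum_Pk_P(k_P-1)\leq\theta_5+(q+1)N^2 .
\]
It follows that $N=O(q)$ and that only $O(q^3)$ points have $k_P\geq2$. After
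deleting these points, $C_H$ is constant on each connected component of
$\Gamma$. Dually we arrange that $A_P$ is constant on each component. Finally we
prune $\Gamma$ to minimum degree $\gg q^3$.

A component with $a$ points and $b$ hyperplanes has $b=O(a)$ and $\gg q^3a$
edges, so \eqref{eq:inc} forces $a\gg q^4$. Dually $b\gg q^4$. The points of the
component lie in its hyperplane $A_P$, and its hyperplanes contain its point
$C_H$. Hence there are $\gg q$ components, and each $C_H$ or $A_P$ belongs to
only $O(1)$ of them. We can therefore select $\gg q$ components whose points
$C_H$ are distinct and whose hyperplanes $A_P$ are distinct. This contradicts
Lemma~\ref{lma:axes} and completes the proof of Theorem~\ref{thm:main}.\qed

\section{Conclusion}

For large primes the upper bound in \eqref{eq:known} is thus not sharp even in
its second term. The exact value remains unknown for every $q\geq3$, and the
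following questions appear to be the natural next steps.

\begin{oprobs}
\begin{enumerate}
\item Find an explicit constant $c$ in Theorem~\ref{thm:main}. Is
  $\smax_q(6,4;3)\leq q^6+q^3+q^2+1$? For $q=2$ the right-hand side equals $77$.
\item Improve the upper bound for small odd primes and for proper prime powers.
  For the latter, Theorem~\ref{thm:holes} is false in general.
\item Decide whether $\smax_q(6,4;3)=q^6+O(q^2)$, or even
  $\smax_q(6,4;3)=q^6+2q^2+2q+1$.
\end{enumerate}
\end{oprobs}

\end{document}
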